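# EXACT THRESHOLD FOR MULTIPLEX CHAOS SYNCHRONIZATION IN SEMICONDUCTOR LASERS WITH VARIABLE DELAY OPTOELECTRONIC FEEDBACKS

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We consider any number of globally coupled semiconductor lasers with multiple variable time delay optoelectronic feedbacks. We find the exact feedback strength below which transmitter and receiver synchronize for all delay modulations and all coupling signals compatible with a given intensity range. Explicit conditions on the injection current make the synchronization global. Error-free decoding and the synchronization of a chaotic transmitter are also proved.

PACS number(s): 42.55.Px, 42.65.Sf, 05.45.Xt, 05.45.Vx

## I. INTRODUCTION

Chaos synchronization [1] underlies a family of optical communication schemes that have been tested in installed fibre networks [2]. Lasers with optoelectronic feedback are convenient for this purpose because the optical phase plays no role in their dynamics [3].

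Several pairs of chaotic systems can share one channel [4]. In [5] the shared signal is chosen at random among the transmitter outputs. Shahverdiev and Shore [6] carried this architecture over to semiconductor lasers, modulating the feedback delays to remove their signature from the autocorrelation function. They observed synchronization numerically for two pairs of lasers, with two feedbacks each and particular modulation laws. Rontani et al. [7] multiplexed several users through stochastically switched delays, also numerically.

However, in such schemes the coupling signal depends on the message and the delay modulation is meant to be unpredictable. Synchronization is therefore needed for all signals and all modulations, which simulations cannot establish. The analytical results known to us do not settle this question. They include sufficient conditions for scalar systems with variable delays [8] and a volume contraction argument for delay-coupled lasers [9]. For driven oscillators with constant damping and no delay, Haraux [10] gave a convergence criterion whose linear part is sharp up to a factor π/2.

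In this work we solve the problem for the full rate equations of [6], with any number of lasers and feedbacks. Theorem 1 gives the exact threshold for arbitrary delays. Theorem 2 gives a closed-form condition for delays of limited slope, with no upper bound on the intensity. Both become global under explicit conditions on the current. We then prove that messages are decoded without error and that the synchronized transmitter can have positive entropy.

We use several known ideas: the logarithmic laser variable [11], worst-case switching in planar systems [12], extremal norms [13], and the role of the peak-to-peak gain under time-varying perturbations and delays [14]. What is new is the determination of the relevant gains for the laser, together with the resulting threshold and global theorems.

## II. SYSTEM MODEL

The transmitter consists of $M$ lasers, each with $L$ feedback loops. Following [6], each laser obeys

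$$\frac{dS}{dt}=(\Gamma g-\gamma_c)S,\tag{1}$$

$$\frac{dN}{dt}=I-\gamma_sN-gS+\gamma_c\Big[\sum_{i=1}^{L}k_iS(t-\tau_i(t))+KS_{CS}(t)\Big],\tag{2}$$

$$g=\gamma_c/\Gamma+g_n(N-N_0)+g_p(S-S_0).\tag{3}$$

Here $S>0$ and $N$ are the photon and carrier densities, $\Gamma$ is the confinement factor and $I$ is the bias current. The decay rates satisfy $0<\gamma_s<\gamma_c$, and the gain coefficients satisfy $g_n>0\ge g_p$. Parameters and delays may differ from laser to laser.

The delays are arbitrary measurable functions with values in a bounded interval $[0,\bar\tau]$. The coupling signal $S_{CS}$, with its time of flight included, is any locally bounded measurable function. It may depend on the message and on all transmitter outputs. As in [6], each transmitter laser has a copy in the receiver with the same parameters, delays and coupling signal. It therefore suffices to study one pair.

Put

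$$B=g_n+\Gamma|g_p|,\qquad D=\gamma_cg_n+\gamma_s\Gamma|g_p|.$$

Measure time in units of $B/D$, and let $P=B^2S/D$ and $x=\ln P$. Differentiating (1) and eliminating $N$ gives, without approximation,

$$\ddot x+(\gamma+P)\dot x+P=J(t),\qquad J=J_b+u(t)+\sum_i\kappa_iP(t-\tau_i(t)),\tag{4}$$

where

$$\gamma=\frac{\gamma_sB}{D}\in(0,1),\qquad \kappa_i=\frac{\Gamma\gamma_cg_n}{D}k_i,\qquad J_b=\frac{B^2\Gamma}{D^2}\big[g_n(I-\gamma_sN_0)+\gamma_s|g_p|S_0\big],$$

and $u$ is the scaled coupling signal. We write $\kappa=\sum_i|\kappa_i|$. The relaxation oscillations at intensity $P$ have damping ratio $(\gamma+P)/(2\sqrt P)$.

Solutions exist for all time. Indeed, $Y=\dot x+P$ satisfies $\dot Y\le J-\gamma Y$ and $\dot P=P(Y-P)$, so Gronwall's inequality bounds $P$ on finite intervals. The linear equation for $\dot x$ then bounds $\dot x$.

With superscripts $r$ and $t$ for receiver and transmitter, define

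$$\xi=x^r-x^t,\qquad e=P^r-P^t,\qquad \eta=\dot\xi+\gamma\xi+e.$$

By the mean value theorem $e=s(t)\xi$, with $s(t)$ between the two intensities. Subtracting the two copies of (4) gives the exact error equations

$$\dot\xi=\eta-(\gamma+s)\xi,\qquad \dot\eta=-s\xi+w,\qquad w=\sum_i\kappa_ie(t-\tau_i(t)).\tag{5}$$

We say that the pair *synchronizes* if $X=(\xi,\eta)$ tends to zero exponentially. Then $S^r/S^t\to1$. If the intensities are bounded, the differences of both densities also tend to zero.

## III. ANALYTICAL RESULTS AND DISCUSSIONS

### A. Response of a constituent laser

Before turning to the multiplex system, we study (5) with $w$ treated as a free input. Fix $\gamma\le a\le b\le\infty$. Call $s$ *admissible* if it is measurable, locally bounded and takes values in $[a,b]$. Constants $C$ do not depend on $s$.

Define

$$\theta(s)=\frac{s-\gamma}{2\sqrt{(1-\gamma)s}},\qquad \alpha(s)=\frac{s+\gamma}{2\sqrt{(1-\gamma)s}},\qquad H(\theta)=\int_0^\infty\frac{dr}{1+2\theta r+r^2}.$$

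Thus $H=\arccos\theta/\sqrt{1-\theta^2}$ for $|\theta|<1$, and $H=\operatorname{arccosh}\theta/\sqrt{\theta^2-1}$ for $\theta>1$. If $\theta(a)\ge1$, which holds whenever $a\ge4$, put $\rho=0$. Otherwise put

$$\rho(a,b)=\sqrt{b/a}\,\exp\big[-\alpha(a)H(-\theta(a))-\alpha(b)H(\theta(b))\big],\tag{6}$$

with limiting value

$$\rho(a,\infty)=\sqrt{(1-\gamma)/a}\,\exp\big[-\alpha(a)H(-\theta(a))\big].\tag{7}$$

**Lemma 1.** *Let $w=0$ and start from $X=(0,1)$. Until the next zero of $\xi$, if there is one, $\eta$ decreases and remains at least $-\rho$. If $\theta(a)<1$ and $b<\infty$, a piecewise constant $s$ attains $X=(0,-\rho)$.*

*Proof.* While $\xi>0$ we have $\dot\eta<0$, so $-\eta$ can serve as the independent variable. With $E=\xi^2/2$ and $\zeta=\eta-\gamma\xi$,

$$\frac{dE}{d(-\eta)}=\frac{\zeta}{s}-\xi .$$

The right side is largest for $s=a$ when $\zeta>0$ and for $s=b$ when $\zeta<0$, where $1/\infty=0$. The maximized right side is continuous and nonincreasing in $E$. By scalar comparison, every trajectory lies below the one produced by this rule, which we now compute.

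For constant $s$ put $c=\sqrt{(1-\gamma)s}$, $r=\zeta/(c\xi)$ and $Q=\zeta^2-2c\theta\,\xi\zeta+c^2\xi^2$. Direct differentiation gives

$$\dot r=-c(r^2-2\theta r+1),\qquad \dot Q=-2c\alpha Q .$$

If $\theta(a)\ge1$, then $r$ stays positive and the trajectory tends to the origin with $\eta>0$.

Otherwise $r$ falls from $+\infty$ to $0$ in time $H(-\theta)/c$. Since $Q=1$ initially, the value $\xi_1$ reached at that moment satisfies

$$(1-\gamma)a\,\xi_1^2=e^{-2\alpha(a)H(-\theta(a))}.$$

With $s=b$, the ratio $r$ then falls from $0$ to $-\infty$ in time $H(\theta)/c$, and at the end

$$\eta^2=(1-\gamma)b\,\xi_1^2\,e^{-2\alpha(b)H(\theta(b))}.$$

This gives (6). For $b=\infty$ the second arc has $d\xi/d\eta=1$ and ends at $\eta=-(1-\gamma)\xi_1$, which gives (7). ∎

**Lemma 2.** *Let $\rho<1$ and $G=(1+\rho)/(1-\rho)$. Then*

$$\int_t^{t'}|e|\le C|X(t)|+G\int_t^{t'}|w|,\tag{8}$$

$$|X(t)|\le C\int_{t-1}^{t}(|e|+|w|).\tag{9}$$

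*For $w=0$, solutions decay exponentially, uniformly in admissible $s$.*

*Proof.* For $w=0$ we have $e=-\dot\eta$, so $\int|e|$ is the total variation of $\eta$. For the impulse response, which starts at $(0,1)$, Lemma 1 bounds this variation by $(1+\rho)(1+\rho+\rho^2+\cdots)=G$. Superposition proves (8) when $X(t)=0$.

For general $X(t)$, put $s=a$ on the preceding unit interval. The constant-coefficient system is controllable, so $X(t)$ can be reached from zero by an input with $\int|w|\le C|X(t)|$. This proves (8).

Let $W$ be the integral in (9). On $[t-1,t]$, the variation of $\eta$ is at most $W$, and $\int|\xi|\le W/a$. The first equation of (5) then gives

$$\xi(\sigma)=\xi(t)-(t-\sigma)\eta(t)+O(W).$$

The affine function on the right thus has $L^1$ norm $O(W)$. Hence both of its coefficients are $O(W)$, which is (9).

Finally, let $w=0$ and $F(t)=\int_t^\infty|e|$. Equations (8) and (9) give $F(t)\le C[F(t-1)-F(t)]$. So $F$ decays geometrically, and by (9) so does $X$. ∎

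For arbitrary delays we need the peak response as well. Let $b<\infty$ and consider the adjoint problem

$$q''+(\gamma+s)q'+sq=0,\qquad q(0)=0,\quad q'(0)=1.\tag{10}$$

Define

$$R=\sup_{s\ \mathrm{admissible}}\int_0^\infty|q|,\qquad \kappa_*(a,b)=\frac1{bR}.\tag{11}$$

Take the coefficient in (10) at $r$ to be $s(t-r)$. The $\sigma$-derivative of $q'(t-\sigma)\xi(\sigma)+q(t-\sigma)\eta(\sigma)$ is then $q(t-\sigma)w(\sigma)$. Therefore

$$\xi(t)=q'(t-t_0)\xi(t_0)+q(t-t_0)\eta(t_0)+\int_0^{t-t_0}q(r)\,w(t-r)\,dr.\tag{12}$$

The next lemma evaluates $R$. For real $\nu$, let $q_\nu$ solve (10) with the switching rule

$$s=b\ \text{ if }\ (q'-\nu q)(q'+q)<0,\qquad s=a\ \text{ otherwise}.\tag{13}$$

**Lemma 3.** *If $\rho\ge1$, then $R=\infty$. If $\rho<1$, then*

$$R=\max_{\nu\in\mathbb R}\int_0^\infty|q_\nu|,\tag{14}$$

*and*

$$\frac ab\Big[1+\frac{2}{a(1-\rho)}\Big]^{-1}\le\kappa_*\le\frac ab.\tag{15}$$

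*Proof.* The pair $(y,p)=(q'+q,\;q'+\gamma q)$ satisfies (5) with $w=0$. The ratio $z=q'/q$ obeys

$$z'=-[z^2+\gamma z+s(z+1)].$$

For $z\ge-1$ the bracket is at least $(z+\gamma)^2+\gamma(1-\gamma)>0$. So $y$ vanishes at a finite time. If $\rho\ge1$, applying the rule of Lemma 1 from that time onward produces a solution that does not decay, and $R=\infty$.

Now let $\rho<1$. By Lemma 2, solutions of the differential equation in (10) decay uniformly. For initial data $(q,v)$, where $v=q'$, let $V(q,v)$ be the supremum of $\int_0^\infty|q|$ over admissible $s$. This is a finite supremum of seminorms and vanishes only at the origin, so it is a norm. In particular it is differentiable outside countably many rays.

Admissible functions can be concatenated, so for $h>0$

$$V(q,v)=\sup_s\Big[\int_0^h|q|+V(q(h),q'(h))\Big].$$

Letting $h\to0$ at a point of differentiability gives

$$\max_{a\le s\le b}\big\{|q|+V_q\,v-V_v\,[\gamma v+s(v+q)]\big\}=0.\tag{16}$$

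Let $\nu$ minimize the convex function $V(1,\cdot)$. By convexity and homogeneity, $V_v$ is zero or has the sign of $v-\nu q$. Hence the rule (13) attains the maximum in (16).

Under (13), for any $\nu$, the direction of $(q,v)$ turns with nonzero speed at every finite time. For $z\ge-1$ this was shown above. For $z<-1$, a zero of the bracket cannot be reached in finite time with $s$ constant, and the only possible switch, from $b$ to $a$, increases the bracket.

The trajectory therefore avoids the exceptional rays at almost all times, and (16) gives $dV/dt=-|q_\nu|$ almost everywhere. Since $V\to0$ along the trajectory, $R=V(0,1)=\int|q_\nu|$. This proves (14).

The choice $s\equiv a$ gives $\int q=1/a$, which proves the upper bound in (15). For the lower bound, note that $q'+q=y$ and $p'=-sy$. Thus

$$\int|q|\le\int|y|\le \operatorname{Var}(p)/a.$$

Initially $y=p=1$, and until the first zero of $y$,

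$$\frac{d(y-p)}{d(-p)}=\frac{p-\gamma y}{sy}.$$

This is at most $1/a$ when $y\ge p$, and it is negative when $p\le0$. So $y-p\le1/a$, and hence $p\ge-1/a$, on this arc. Lemma 2 bounds the remaining variation of $p$ by $G/a$. Therefore $\operatorname{Var}(p)\le1+(1+G)/a$, which completes (15). ∎

Formula (14) is the maximum of an elementary function of one variable. Up to its first zero $t_*$, the function $q_\nu$ consists of at most three arcs with constant $s$. On each arc it has the primitive $-[q'+(\gamma+s)q]/s$. Later half-turns are scaled copies of the first, so

$$\int_0^\infty|q_\nu|=\frac{1}{1-|q_\nu'(t_*)|}\int_0^{t_*}q_\nu ,$$

with $t_*=\infty$ and denominator $1$ if there is no zero.

We also need to know how the current confines the intensity.

**Lemma 4.** *Consider any solution of $\ddot x+(\gamma+P)\dot x+P=J(t)$.*

*(i) If eventually $J\ge J_->0$, then eventually $P\ge J_-e^{-1/J_-}\ge J_--1$. This holds for all $t\ge0$ if $J\ge J_-$ throughout, $P(0)\ge J_-$ and $\dot x(0)>-1$.*

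*(ii) If eventually $P\ge a>0$ and $J\le J_+$, with $J_+>0$, then eventually $P\le(1+1/a)J_+$. On any interval where these two hypotheses hold, $P\le(1+1/a)J_++C_0$, where $C_0$ depends only on the state at the start of the interval.*

*Proof.* Put $v=\dot x$, so that $\dot v=J-P-(\gamma+P)v$.

(i) We have $(1+v)^{\cdot}=\gamma+J-(\gamma+P)(1+v)$, so $1+v$ becomes positive and stays positive. After that time, while $P\le J_-$,

$$\frac{d}{dt}\big[v+(\gamma+J_-)x\big]\ge(J_--P)(1+v)\ge0 .$$

On any subsequent excursion below $J_-$, it follows that $(\gamma+J_-)(x-\ln J_-)\ge-1$ whenever $v\le0$. This bounds all minima of $P$ as claimed.

It remains to consider an initial excursion that never ends. During it $v$ cannot cross zero downward, so $P$ is eventually monotone. A limit below $J_-$ would force $\liminf v>0$, which is impossible. Hence $P\to J_-$.

(ii) For $v>0$ we have $\dot v\le J_+-(\gamma+a)v$. So $v$ never exceeds the larger of its initial value and $J_+/a$, and eventually $v\le J_+/a$.

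While $P>J_+$, the velocity cannot cross zero upward. If also $v\ge0$, then $(P+v)^{\cdot}=J-P-\gamma v\le0$. These facts give the bound on an interval, and they give $P\le J_++J_+/a$ on every late excursion above $J_+$. An excursion that never ends tends to $J_+$, by the argument in (i). ∎

### B. Multiplex synchronization

The following statements apply to each of the $M$ pairs, and none of the conditions involves $M$.

**Theorem 1 (exact threshold).** *Let $\gamma\le a<b<\infty$, and let $\kappa_*$ be given by (11) and Lemma 3.*

*(i) Suppose $\kappa<\kappa_*$. For every coupling signal and all delays, a pair whose intensities eventually stay in $[a,b]$ synchronizes. If only the transmitter is known to stay in a compact subset of $(a,b)$, the synchronized state is locally exponentially stable.*

*(ii) Suppose $\kappa>\kappa_*$ or $\rho>1$. Then there are bounded periodic delays and a bounded periodic coupling signal for which the transmitter has a periodic solution with $a<P<b$ and the synchronized state has a positive conditional Lyapunov exponent.*

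*Proof.* (i) Here $\rho<1$. By uniform decay, $R_\lambda=\sup_s\int e^{\lambda r}|q|\,dr$ tends to $R$ as $\lambda\downarrow0$. Choose $\lambda>0$, smaller than the uniform decay rate, such that

$$\beta_0=\kappa b\,e^{\lambda\bar\tau}R_\lambda<1.$$

Let the intensities lie in $[a,b]$ from time $t_0-\bar\tau$ onward, and put

$$Z(t)=\sup_{t_0-\bar\tau\le\sigma\le t}e^{\lambda(\sigma-t_0)}|\xi(\sigma)|.$$

Since $|e|\le b|\xi|$, equation (12) gives

$$Z(t)\le Z(t_0)+C|X(t_0)|+\beta_0Z(t).$$

So $Z$ is bounded, and $\xi$, $e$ and $w$ decay exponentially. By (9), so does $X$. The constants are uniform. Hence a receiver that starts sufficiently close to a transmitter confined to a compact subset of $(a,b)$ never leaves $[a,b]$, which proves the local statement.

(ii) Let $\kappa>\kappa_*$. Some admissible $s$ has $\kappa b\int_0^{r_0}|q|>1$ for a finite $r_0$. Solutions depend continuously on $s$ in $L^1(0,r_0)$. We may therefore take $s$ to be smooth, with values in $(a,b)$, and equal to one constant $s_0$ both near $r=0$ and for all large $r$, with

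$$\kappa s_0\int_0^\infty|q|>1.$$

Since $s$ is eventually constant, $q$ decays exponentially.

For a large period $\Theta$, prescribe $P^t(n\Theta-r)=s(r)$ for $0\le r\le\Theta$. On the interval $(n\Theta,(n+1)\Theta]$, choose the delays by

$$t-\tau_i(t)=\begin{cases}n\Theta,&\kappa_i\,q((n+1)\Theta-t)<0,\\ (n-1)\Theta,&\text{otherwise.}\end{cases}$$

Solving (4) for $u$ gives a bounded periodic signal for which $P^t$ is a solution.

The linearized error equation is (5) with $s=P^t$. Writing $\xi_n=\xi(n\Theta)$ and $\eta_n=\eta(n\Theta)$, equation (12) becomes

$$\xi_{n+1}=-A\xi_n+A'\xi_{n-1}+q'(\Theta)\xi_n+q(\Theta)\eta_n,$$

where $A,A'\ge0$ and $A+A'=\kappa s_0\int_0^\Theta|q|$.

Similarly, $\eta_{n+1}$ is a linear combination of $\xi_n$, $\xi_{n-1}$ and $\eta_n$. Outside a part of the period of bounded length, the equation has stable constant coefficients. So as $\Theta\to\infty$, the first two coefficients of this combination stay bounded and the third tends to zero.

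The characteristic polynomial of the three-dimensional recurrence thus tends to $z(z^2+Az-A')$, with limiting values satisfying $A+A'>1$. The quadratic factor is negative at $z=-1$, so it has a root below $-1$. For large $\Theta$ there is therefore a Floquet multiplier outside the unit circle.

The remaining case is $\kappa=0$ and $\rho>1$. Periodic repetition of the extremal $s$ of Lemma 1 gives the multiplier $-\rho$. A smooth approximation with values in $(a,b)$ retains an unstable multiplier. Take this approximation as $P^t$ and again solve (4) for $u$. ∎

When the feedback delays have limited slope, the upper bound on the intensity can be dropped.

**Theorem 2.** *Let the delays be absolutely continuous with $\dot\tau_i\le\mu_i$, where $0\le\mu_i<1$. Let both intensities eventually be at least $a\ge\gamma$. The pair synchronizes if*

$$\sum_i\frac{|\kappa_i|}{1-\mu_i}<\frac{1-\rho}{1+\rho},\qquad \rho=\rho(a,\infty).\tag{17}$$

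*Proof.* Call the left side $\hat\kappa$, so that $G\hat\kappa<1$. The substitutions $\sigma=t-\tau_i(t)$ give

$$\int_t^{t'}|w|\le\hat\kappa\int_{t-\bar\tau}^{t'}|e|.$$

Put $\mathcal N(t)=|X(t)|+\int_{t-\bar\tau}^t|e|$. By (8), $F(t)=\int_t^\infty|e|$ is finite and $F(t)\le C\mathcal N(t)$. By (9),

$$\mathcal N(t)\le C\,[F(t-1-\bar\tau)-F(t)].$$

Hence $F$ decays geometrically. If the lower bound on the intensities holds from time $t_0-\bar\tau$, then

$$\mathcal N(t)\le Ce^{-\lambda(t-t_0)}\mathcal N(t_0),\qquad t\ge t_0+1,\tag{18}$$

with $C$ and $\lambda>0$ independent of the coupling signal. ∎

Lemma 4 now removes the hypotheses on the solutions.

**Corollary (global synchronization).** *In either of the following cases, the pair synchronizes from all initial states.*

*(a) The feedbacks and the coupling signal are nonnegative, with no upper bound on the signal. The bias $J_b>0$ gives $a=J_be^{-1/J_b}\ge\gamma$, and the delays and gains satisfy the hypotheses of Theorem 2.*

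*(b) A limiter clips $J$ to $[J_-,J_+]$, with $J_->0$, and $\kappa<\kappa_*(a,b)$ for $a=J_-e^{-1/J_-}\ge\gamma$ and $b=(1+1/a)J_+$. The delays and the coupling signal are arbitrary.*

*Proof.* In (a), $J\ge J_b$, so Lemma 4(i) and Theorem 2 apply. In (b), Lemma 4 confines both lasers to $[a,b]$. Clipping preserves the inequality $|w|\le\sum|\kappa_i||e(t-\tau_i)|$, which is the only property of $w$ used in Theorem 1(i). ∎

Three special cases are worth noting.

1. **Narrow intensity range.** At $a=b$, with damping ratio $\varepsilon<1$, formula (11) reduces to $\kappa_*=\tanh[\pi\varepsilon/(2\sqrt{1-\varepsilon^2})]$.

2. **No self-feedback.** Let $\gamma\to0$ in (7), and let $\varepsilon=\sqrt a/2$ be the damping ratio at the lowest intensity. Synchronization holds for all waveforms above this intensity when $\varepsilon>\varepsilon_*$, and fails for some waveform when $\varepsilon<\varepsilon_*$. The critical value is the root of
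$$2\varepsilon_*=\exp\Big[-\frac{\varepsilon_*(\pi-\arccos\varepsilon_*)}{\sqrt{1-\varepsilon_*^2}}\Big],\qquad \varepsilon_*\approx0.287.$$
An underdamped laser can therefore follow modulations of unlimited size.

3. **High bias.** For $J_b\ge5$ we have $a>4$ and $\rho=0$. With constant delays, part (a) of the Corollary then requires only $\kappa<1$. This covers every feedback level at which the laser can remain bounded. Indeed, for $\kappa\ge1$ the quantity $\dot x+\gamma x+P+\sum\kappa_i\int_{t-\tau_i}^tP$ grows at rate at least $J_b$, which is impossible if $u$ and $P$ are bounded.

### C. Coupling signals and parameter mismatch

We first treat the keying of [6], extended from two lasers to $M$. Let the lasers share their internal parameters, bias and feedback delays. Let their feedback coefficients $\kappa_{ji}\ge0$ be nondecreasing in the laser index $j$. Assume that the total gains are below $1$ and that successive total gains differ by at least $\Delta>0$.

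To send the symbol $m\in\{1,\dots,M\}$, the transmitter applies

$$u(t)=\kappa_cP_m^t(t-\tau_c(t))$$

for a time $2\bar\tau+2\pi$. Here $\kappa_c>0$, and $\tau_c$ is continuous with values in $[0,\bar\tau]$. The receiver selects the index $j$ that minimizes $\sup|u-\kappa_cP_j^r(t-\tau_c)|$ over the symbol.

**Proposition 1.** *Suppose that all intensities eventually stay in a bounded interval $[a,b]$ with $a>0$, and that all pairs synchronize. Then every symbol after a finite transient is decoded correctly, whatever the message.*

*Proof.* During one symbol, $t-\tau_c(t)$ sweeps an interval of length at least $\bar\tau+2\pi$. For two transmitter lasers $l>j$, put $e=P_l-P_j$ and $\xi=x_l-x_j$. Let $E$ be the maximum of $|e|$ on this interval. Equation (4) gives

$$\ddot\xi+\gamma\dot\xi+\dot e+e-\sum_i\kappa_{ji}e(t-\tau_i)=\sum_i(\kappa_{li}-\kappa_{ji})P_l(t-\tau_i)\ge\Delta a.$$

Let $[t_1,t_1+2\pi]$ be the final part of the interval. Multiply by $1-\cos(t-t_1)$ and integrate by parts over this part. Using $|\xi|\le E/a$, we obtain

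$$2\pi\Delta a\le(8/a+4+4\pi)E,\qquad\text{so}\qquad E\ge\frac{\Delta a^2}{2+3a}.$$

The residual of every wrong index is therefore eventually bounded away from zero, while the residual of the correct index tends to zero. ∎

As an example, take the gain coefficients, feedback rates and coupling rate $K=1.2k_1$ of [6]. We read the quoted 2 ps and 2 ns as lifetimes and take $g_p<0$, as in the definition of the model. The self-feedback gains are then at most $0.48$. With the coupling included, the gains lie between $0.737$ and $0.768$.

Choose $J_b=6$. Lemma 4(i) gives $P\ge5$ eventually. Since $0.768(1+1/5)<1$, Lemma 4(ii), applied to the running maximum over all lasers, shows that the intensities are bounded. Let $P_-$ and $P_+$ be their smallest lower limit and largest upper limit. Applying Lemma 4 again gives

$$P_-\ge5+0.737P_-,\qquad P_+\le\tfrac{20}{19}(6+0.768P_+),$$

where the second inequality uses $P_->19$ from the first. Thus all intensities eventually lie in $[19,33]$, and (15) gives $\kappa_*>0.52>0.48$.

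At this bias the scheme of [6] therefore synchronizes from every initial state, for every message and every delay modulation. By Proposition 1 it also decodes without error after the transient. This bias is much higher than the one simulated in [6], and we do not certify that particular operating point.

We next show that the synchronization conditions are compatible with chaos. Take a coupling line with a sawtooth delay and an interferometric transfer function:

$$u(t)=U\sin^2\big(\beta P_1^t(n\Theta)\big),\qquad n\Theta\le t<(n+1)\Theta,\quad U>0.\tag{19}$$

**Proposition 2.** *Let all lasers satisfy part (a) of the Corollary. For sufficiently large $\beta$ and $\Theta$, the transmitter with coupling (19) has topological entropy at least $(\ln2)/\Theta$, and all pairs synchronize from all initial states.*

*Proof.* Synchronization follows from $u\ge0$. For constant $u$, laser 1 has the steady state $\bar P(u)=(J_b+u)/(1-\kappa)$.

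For large $\beta$, choose disjoint closed intervals $A_0$ and $A_1$, on each of which $\sin^2(\beta P)$ takes both values $0$ and $1$. Choose them inside $[\bar P(0)+\delta,\bar P(U)-\delta]$ for some $\delta>0$.

Start laser 1 from a constant history $p\in A_0\cup A_1$ with $\dot x=0$. By Lemma 4(i), $P\ge a$ at all times. On each period, apply (18) to this solution and the current steady state. Suppose $\mathcal N\le1$ relative to the previous steady state, as is the case initially for the constant $p$. Then $\mathcal N$ is bounded relative to the new steady state, independently of $\Theta$. For large $\Theta$, equation (18) restores $\mathcal N\le1$ at the end of the period and places the intensity within $\delta$ of the new steady state. By induction this holds on every period.

The samples $p_n=P_1^t(n\Theta)$ depend continuously on $p$. If $p_n$ maps a closed interval onto $A_0$ or $A_1$, then the image of that interval under $p_{n+1}$ contains both $A_0$ and $A_1$. Nested intervals now realize every binary itinerary. There are thus at least $2^n$ uniformly separated trajectories on a time interval of length $n\Theta$. ∎

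Finally, consider parameter mismatch or a disturbance in the receiver current. Insert the transmitter waveform into the receiver equation, and let $d(t)$ be the residual. Equation (5) then holds with $w$ altered by a term of size $|d|$. If both intensities stay in $[a,b]$ and $\kappa<\kappa_*$, equation (12) gives

$$\limsup|e|\le bR\,(\kappa\limsup|e|+\sup|d|),$$

that is,

$$\limsup_{t\to\infty}|P^r-P^t|\le\frac{\sup|d|}{\kappa_*-\kappa}.$$

This gives a quantitative form of the robustness to mismatch observed numerically in [6].

## IV. CONCLUSIONS

We have determined the exact synchronization threshold for globally coupled semiconductor lasers with multiple variable time delay optoelectronic feedbacks. It holds for any number of lasers and requires no small-signal or weak-damping approximation. Explicit conditions on the current give global synchronization, with error-free decoding, a bound on the effect of mismatch, and transmitters of positive entropy.

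The threshold is exact as a guarantee over all bounded delays and all coupling signals, including signals of either sign. A particular signal may still synchronize above it, and the case $\kappa=\kappa_*$ is not decided. We make no claim about cryptographic security. Below the threshold, the delay modulation can be chosen solely to conceal the time delay signatures, with no risk of losing synchronization.
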